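\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tb}{\mathbf t}
\newcommand{\Tb}{\mathbf T}
\newcommand{\eb}{\mathbf e}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Uc}{\mathcal U}
\newcommand{\PF}{\mathfrak P}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The sharp finite rank theorem]{The sharp finite rank theorem for Toeplitz operators on the Fock space}
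\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact growth threshold in the finite rank theorem for Toeplitz operators on the Fock space over $\C^d$. Let the symbol be a distribution of finite order whose product with the Gaussian weight satisfies Carleman's moment condition. If the Toeplitz form has rank $N$ on polynomials, then the symbol is supported on at most $N$ points. For functions with $|F(z)|\le Ce^{|z|^2-Q(|z|)}$ and regular $Q$, finite rank forces $F=0$ if and only if $\int^\infty Q(r)r^{-2}dr=\infty$. When the integral converges, every bounded operator has a symbol of this size. The theorem also holds for harmonic functions in every dimension.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns Toeplitz operators of finite rank on the Fock space $\Bc$ of entire functions on $\C^d$ that are square integrable with the weight $\omega(z)=\pi^{-d}e^{-|z|^2}$. The operator $\Tb(F)$ with symbol $F$ multiplies by $F$ and projects the result back to $\Bc$. Its sesquilinear form is $\langle\omega F,u\bar v\rangle$, and for polynomials $u,v$ this makes sense for many unbounded functions, measures and distributions $F$. A symbol with finite support gives a form of finite rank. A \emph{finite rank theorem} says that a given class of symbols contains no other examples. We ask how large this class can be.

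Luecking \cite{Lue} proved the finite rank theorem for compactly supported measures in the plane. It was extended to several variables in \cite{Choe}, \cite{RS1}, and to compactly supported distributions by Alexandrov and Rozenblum \cite{AR}; see the survey \cite{RozS}. Without compact support some restriction at infinity is needed, since there are nonzero symbols whose form vanishes identically \cite{GV}, \cite{BL}. Bauer and Le \cite{BL} treated rank one for a class of growing functions, and Rozenblum \cite{Roz} treated arbitrary rank for measures of very fast decay.

The two strongest results known to us are the following. Borichev and Rozenblum \cite[Theorem 3.1]{BR} proved the theorem for \emph{functions} satisfying
\begin{equation}\label{1.BR}
F(z)=O\bigl(e^{|z|^2-a|z|}\bigr)\quad\text{for every }a>0.
\end{equation}
They assume that the form is a finite sum $\sum(u,g_j)(f_j,v)$ with entire $f_j,g_j$ of restricted growth, and they leave open whether finite rank of the matrix of the form implies such a representation. Rozenblum and Shirokov \cite{RS2} then proved the theorem for \emph{distributions} in $\C^1$ such that $\omega F$ has Gaussian decay. They reduce the problem to \cite{BR} by weighted estimates for the $\dbar$-equation, and under Gaussian decay they also pass from the matrix to the representation. In both papers the Fourier transform of $\omega F$ extends to an entire function, and the argument ends with Liouville's theorem.

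We show that analyticity of the Fourier transform is not needed. Theorem \ref{main} gives the finite rank theorem in every dimension for distributions of finite order. It assumes only that the matrix has finite rank and that $\omega F$ satisfies Carleman's moment condition. In particular, \eqref{1.BR} may be replaced by
\begin{equation}\label{1.Q}
|F(z)|\le Ce^{|z|^2-Q(|z|)},
\end{equation}
where $Q$ is any regular function (Definition \ref{regular}) such that
\begin{equation}\label{1.int}
\int_1^\infty\frac{Q(r)}{r^2}\,dr=\infty.
\end{equation}
Thus $Q(r)=\varepsilon r$ and $Q(r)=r/\log r$ are allowed, and the same decay replaces the Gaussian one for distributions. This is the exact threshold. If the integral in \eqref{1.int} converges, then the form of \emph{every} bounded operator on $\Bc$ is given, on polynomials, by a nonzero function satisfying \eqref{1.Q} (Theorem \ref{sharp}). For rank zero the role of \eqref{1.int} is classical, and it is familiar from Bernstein's approximation problem, see \cite{Car}. What is new is that the threshold is the same for all ranks.

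As in \cite{BL} and \cite{BR}, we work with the Fourier transform of $\omega F$. The determinant that we use is the counterpart of the product of two Wronskians in \cite{BR}. In our setting there are no entire functions from which to form Wronskians, and the determinant may grow. We show instead that the logarithm of its modulus is plurisubharmonic. The maximum principle and a count of dimensions then give differential equations with constant coefficients for the Fourier transform. No earlier finite rank theorem is used.

Section 2 describes the symbols. The main theorem is proved in Section 3, and its sharpness in Section 4. In Section 5 we deduce the finite rank theorem for harmonic functions in $\R^n$. For odd $n$ it was proved in \cite{AR} for compactly supported measures, and the case of distributions was left open there.

\section{Toeplitz forms. Admissible symbols}

\subsection{Symbols of finite order}
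Let $\Rc=\Rc(\R^n)$ be the space of distributions
\begin{equation}\label{2.rep}
S=\sum_{|\gamma|\le m}D^\gamma\mu_\gamma,
\end{equation}
where $m$ is finite, $D^\gamma$ are partial derivatives, and $\mu_\gamma$ are complex Borel measures with all absolute moments finite. A \emph{majorant} of $S$ is a positive measure $\sigma$ with all moments finite such that $\sigma\ge\sum|\mu_\gamma|$ for some representation \eqref{2.rep}.

If $\varphi$ is smooth and each of its derivatives grows at most polynomially, we put $\langle S,\varphi\rangle=\sum(-1)^{|\gamma|}\int D^\gamma\varphi\,d\mu_\gamma$. Cutting $\varphi$ off outside large balls shows that this does not depend on the representation. The space $\Rc$ is closed under convolution and under multiplication by such $\varphi$. If $\varphi$ and all its derivatives are bounded, then $\varphi S$ has a majorant $C\sigma$, by the Leibniz formula.

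The Fourier transform
\[
\widehat S(\xi)=\langle S,e^{ix\cdot\xi}\rangle=\sum_{|\gamma|\le m}(-i\xi)^\gamma\widehat\mu_\gamma(\xi)
\]
is smooth, and
\begin{equation}\label{2.growth}
|D^\beta\widehat S(\xi)|\le C_\beta(1+|\xi|)^m
\end{equation}
with the same $m$ for all $\beta$. All moments of $S$ vanish if and only if $\widehat S$ is flat at the origin, that is, vanishes there with all its derivatives.

We identify $\C^d$ with $\R^n$, $n=2d$. A \emph{symbol} is a distribution $F$ such that $S=\omega F\in\Rc$. Its Toeplitz form is defined on holomorphic polynomials by
\[
\tb_F(p,q)=\langle S,p\bar q\rangle .
\]
For a bounded function $F$ this equals $(\Tb(F)p,q)$, where $(\cdot,\cdot)$ is the scalar product of $\Bc$.

\subsection{Conditions at infinity}
\begin{definition}
A distribution $S\in\Rc$ satisfies \emph{Carleman's condition} if it has a majorant $\sigma\ne0$ such that
\begin{equation}\label{2.Carl}
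\sum_{k=1}^\infty M_k^{-1/k}=\infty,\qquad M_k=\Bigl(\int(1+|x|)^{2k}d\sigma(x)\Bigr)^{1/2}.
\end{equation}
\end{definition}

The proof of the main theorem uses this condition only through the following notion.

\begin{definition}
A linear subspace $\Uc\subset\Rc$ is a \emph{uniqueness class} if it is closed under convolution and under multiplication by polynomials in $x_1,\dots,x_n$, and if its only element with all moments equal to zero is $0$.
\end{definition}

We recall the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{Hor}. Let $(M_k)$ be logarithmically convex, with $M_0=1$ and $\sum M_k^{-1/k}=\infty$. If a smooth function on an interval satisfies $|f^{(k)}|\le C^{k+1}M_k$ for all $k$ and is flat at one point, then it vanishes identically.

\begin{lemma}\label{lemDC}
Let $\sigma$ satisfy \eqref{2.Carl}. There is a uniqueness class $\Uc_\sigma$ that contains every distribution with a majorant of the form $C\sigma$. If $0\ne S\in\Uc_\sigma$, then the zero set of $\widehat S$ is nowhere dense.
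\end{lemma}

\begin{proof}
We may assume that $\sigma$ is a probability measure. Then $M_0=1\le M_k$. The Cauchy--Schwarz inequality gives $M_k^2\le M_{k-1}M_{k+1}$, and hence $M_lM_{k-l}\le M_k$.

Consider the smooth functions $\Psi$ on $\R^n$ such that, for every compact set $K$ and every $\beta$, there is a constant $C$ with
\[
\sup_K|\partial_{\xi_j}^kD^\beta\Psi|\le C^{k+1}M_k,\qquad k\ge0,\quad 1\le j\le n.
\]
By the Leibniz formula they form an algebra. This algebra contains the polynomials and is closed under differentiation. Let $\Uc_\sigma$ consist of those $S\in\Rc$ whose Fourier transform belongs to it. Then $\Uc_\sigma$ is closed under convolution and multiplication by polynomials. If $|\mu|\le C\sigma$, then
\[
|\partial_{\xi_j}^kD^\beta\widehat\mu|\le C\int|x|^{k+|\beta|}d\sigma\le CM_{|\beta|}M_k .
\]
So $\Uc_\sigma$ contains every distribution with a majorant $C\sigma$.

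Suppose that $S\in\Uc_\sigma$ and that $\widehat S$ is flat at some point. Apply the Denjoy--Carleman theorem to each $D^\beta\widehat S$ on a line through this point parallel to a coordinate axis. It shows that $\widehat S$ is flat at every point of the line. Taking the $n$ directions in turn, we get $\widehat S\equiv0$. This proves the two remaining assertions.
\end{proof}

Next we give a convenient sufficient condition for \eqref{2.Carl}. The computation is a standard one.

\begin{definition}\label{regular}
A nondecreasing function $Q:[0,\infty)\to[0,\infty)$ is \emph{regular} if $Q(e^t)$ is convex for large $t$ and $Q(r)/\log r\to\infty$ as $r\to\infty$.
\end{definition}

\begin{lemma}\label{lemQ}
Let $Q$ be regular and satisfy \eqref{1.int}. Then every positive measure $\sigma\neq0$ with $\int e^{Q(|x|)}d\sigma<\infty$ satisfies \eqref{2.Carl}.
\end{lemma}

\begin{proof}
For some $r_0\ge1$ we have $Q(r)=Q(r_0)+\int_{r_0}^rs(t)t^{-1}dt$ for $r\ge r_0$, where $s\ge0$ is nondecreasing and unbounded. By Fubini's theorem, \eqref{1.int} means that $\int_{r_0}^\infty s(r)r^{-2}dr=\infty$. Put $\rho_k=\inf\{r\ge r_0:s(r)\ge k\}$. Then
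\[
\sum_{k\ge1}\frac1{\rho_k}=\int_{r_0}^\infty\#\{k\ge1:\rho_k\le r\}\frac{dr}{r^2}\ge\int_{r_0}^\infty\frac{s(r)-1}{r^2}\,dr=\infty .
\]
Since $\rho_k$ is nondecreasing, $\sum1/\rho_{2k}=\infty$ too. The function $r^ke^{-Q(r)}$ does not increase for $r\ge\rho_k$, so it never exceeds $\rho_k^k$. Hence $(1+r)^{2k}\le(2\rho_{2k})^{2k}e^{Q(r)}$ for all $r\ge0$, and $M_k\le C(2\rho_{2k})^k$.
\end{proof}

\subsection{The rank of a form}
The \emph{rank} of $\tb_F$ is the rank of the matrix
\[
\PF=\bigl(\langle S,z^\alpha\bar z^\beta\rangle\bigr)_{\alpha,\beta\in\Z_+^d},
\]
that is, the supremum of the ranks of its finite submatrices. It is at most $N$ whenever $\tb_F(p,q)=\sum_{j=1}^Na_j(p)\overline{b_j(q)}$ for some linear functionals $a_j,b_j$ on polynomials, continuous or not. This covers the case when $\Tb(F)$ is an operator of rank $N$. It also covers forms of finite rank on reproducing kernels or on polynomials in the sense of \cite[Section 2.3]{BR}.

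\section{The finite rank theorem under Carleman's condition}

\begin{theorem}\label{main}
Let $F$ be a symbol on $\C^d$. Assume that $\omega F$ satisfies Carleman's condition or, more generally, belongs to a uniqueness class. If $\tb_F$ has finite rank $N$, then
\[
F=\sum_{j=1}^{s}L_j\delta_{z^{(j)}},\qquad s\le N,
\]
where $z^{(j)}\in\C^d$ and $L_j$ are differential operators with constant coefficients. In particular, if $F$ is a measure, it consists of exactly $N$ point masses. If $F$ is a locally integrable function, then $F=0$.
\end{theorem}

The main step is a statement about smooth functions, which involves no analyticity or quasi-analyticity. For $\Phi\in C^\infty(\C^d)$ we write $\Phi_{\alpha,\beta}=\partial^\alpha\dbar{}^\beta\Phi$. We denote the $j$-th unit multi-index by $\eb_j$.

\begin{proposition}\label{rigid}
Let $\Phi\in C^\infty(\C^d)$ and $m,N\in\Z_+$. Suppose that
\begin{equation}\label{3.growth}
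|\Phi_{\alpha,\beta}(\zeta)|\le C_{\alpha,\beta}(1+|\zeta|)^m\quad\text{for all }\alpha,\beta,
\end{equation}
and that the matrix $J(\zeta)=(\Phi_{\alpha,\beta}(\zeta))_{\alpha,\beta}$ has rank at most $N$ at every point $\zeta$. Then the functions $\partial^\alpha\Phi$, $\alpha\in\Z_+^d$, span a finite-dimensional space.
\end{proposition}

Step 1 below is a form of the classical argument that recognizes sums of products by determinants of mixed derivatives, see \cite{RaS}. We cross the zero set of the determinant as in the proof of Rad\'o's theorem.

\begin{proof}
We may assume that $\Phi\not\equiv0$. Let $r\ge1$ be the maximal rank of $J(\zeta)$. Choose a minor
\[
\tau=\det(\Phi_{\alpha_k,\beta_l})_{k,l=1}^r
\]
that is not identically zero, and put $U=\{\tau\ne0\}$.

\emph{Step 1. The rows of $J$ are related by holomorphic coefficients.}
At each point of $U$, the rows with indices $\alpha_1,\dots,\alpha_r$ form a basis of the row space of $J$. So there are unique functions $c_{\alpha,k}$ on $U$ such that
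\begin{equation}\label{3.rows}
\Phi_{\alpha,\beta}=\sum_{k=1}^rc_{\alpha,k}\Phi_{\alpha_k,\beta}\quad\text{for all }\beta .
\end{equation}
By Cramer's rule,
\begin{equation}\label{3.Cramer}
c_{\alpha,k}=\tau_{\alpha,k}/\tau,
\end{equation}
where $\tau_{\alpha,k}$ is the determinant $\tau$ with $\alpha_k$ replaced by $\alpha$. In particular, $c_{\alpha,k}$ is smooth. Apply $\dbar_j$ to \eqref{3.rows}, and subtract \eqref{3.rows} written for $\beta+\eb_j$. We obtain
\[
\sum_{k=1}^r(\dbar_jc_{\alpha,k})\,\Phi_{\alpha_k,\beta}=0\quad\text{for all }\beta.
\]
These $r$ rows are linearly independent, so every $c_{\alpha,k}$ is holomorphic in $U$.

\emph{Step 2. The function $\log|\tau|$ is pluriharmonic in $U$, and $U$ is dense.}
Differentiating $\tau$ row by row, we get in $U$
\[
\partial_j\tau=\sum_{k=1}^r\tau_{\alpha_k+\eb_j,k}=\tau\sum_{k=1}^rc_{\alpha_k+\eb_j,k}.
\]
By Step 1, every local branch of $\log\tau$ satisfies $\dbar_l\partial_j\log\tau=0$ for all $j,l$. Hence its real part $\log|\tau|$ is pluriharmonic in $U$.

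On the whole of $\C^d$ the function $\log|\tau|$ is upper semicontinuous. Outside $U$ it equals $-\infty$, so the sub-mean value inequality at those points is trivial. Thus $\log|\tau|$ is plurisubharmonic on $\C^d$. It is not identically $-\infty$, and therefore $\C^d\setminus U$ has measure zero.

\emph{Step 3. Counting dimensions.}
For a polynomial $p(z)=\sum p_\alpha z^\alpha$ put $c_{p,k}=\sum p_\alpha c_{\alpha,k}$. By \eqref{3.rows},
\begin{equation}\label{3.p}
p(\partial)\Phi=\sum_{k=1}^rc_{p,k}\,\partial^{\alpha_k}\Phi\quad\text{in }U.
\end{equation}
Fix $\zeta_0\in U$ and put $L=2rm+1$. Let $I$ be the space of those $p$ for which all derivatives of $c_{p,1},\dots,c_{p,r}$ of order less than $L$ vanish at $\zeta_0$. These are finitely many linear conditions, so $I$ has finite codimension. It suffices to prove that $p(\partial)\Phi=0$ for $p\in I$.

Let $p\in I$, and let $c$ be one of the functions $c_{p,k}$. By \eqref{3.Cramer} and \eqref{3.growth}, the product $c\tau$ is the restriction to $U$ of a smooth function $h$ on $\C^d$, and
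\[
|h(\zeta)|+|\tau(\zeta)|\le C(1+|\zeta|)^{rm}.
\]
Fix a unit vector $\theta\in\C^d$. The set $V=\{t\in\C:\zeta_0+t\theta\in U\}$ is open and contains $0$. Since $p\in I$, the function $g(t)=t^{-L}c(\zeta_0+t\theta)$ is holomorphic in $V$. Define
\[
u(t)=|g(t)|\,|\tau(\zeta_0+t\theta)|^2\quad(t\in V),\qquad u(t)=0\quad(t\notin V).
\]
For every $t\ne0$ we have $u(t)=|t|^{-L}|(h\tau)(\zeta_0+t\theta)|$. So $u$ is continuous on $\C$, and $u(t)=O(1/|t|)$ at infinity. By Step 2, $u$ is locally in $V$ the modulus of a holomorphic function. It is nonnegative and vanishes outside $V$, so it is subharmonic on $\C$. The maximum principle gives $u\equiv0$.

Since $\theta$ was arbitrary, $c=0$ in $U$. By \eqref{3.p}, $p(\partial)\Phi$ vanishes on the dense set $U$, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lemDC}, we may assume that $S=\omega F$ lies in a uniqueness class $\Uc$. Write $\zeta\cdot z=\sum\zeta_jz_j$, and parametrize the Fourier variable $\xi$ by $\zeta\in\C^d$ so that
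\begin{equation}\label{3.var}
x\cdot\xi=\zeta\cdot z+\bar\zeta\cdot\bar z .
\end{equation}
Let $\Phi(\zeta)=\widehat S(\xi)$. Then \eqref{3.growth} holds by \eqref{2.growth}. The function $\Phi_{\alpha,\beta}$ is the Fourier transform of $i^{|\alpha|+|\beta|}z^\alpha\bar z^\beta S\in\Uc$. In particular,
\begin{equation}\label{3.mom}
\Phi_{\alpha,\beta}(0)=i^{|\alpha|+|\beta|}\langle S,z^\alpha\bar z^\beta\rangle,
\end{equation}
so $J(0)$ has rank $N$.

We carry this bound from the origin to all points, by a Fourier version of the determinant identity of \cite{Lue}. Consider the determinants
\[
\Delta=\det(\Phi_{\alpha_k,\beta_l})_{k,l=0}^N,
\]
with arbitrary multi-indices, not necessarily distinct. All of them vanish at $0$. Differentiation by rows shows that $\partial_j\Delta$ is a sum of determinants of the same kind. Differentiation by columns shows the same for $\dbar_j\Delta$. Hence every $\Delta$ is flat at $0$. Since $\Uc$ is closed under convolution, $\Delta$ is the Fourier transform of an element of $\Uc$. All moments of this element vanish, so $\Delta\equiv0$. Thus $J(\zeta)$ has rank at most $N$ everywhere.

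By Proposition \ref{rigid}, for each $j$ there is a nonzero polynomial $P_j$ in one variable such that $P_j(\partial_j)\Phi=0$. This means that $P_j(iz_j)S=0$ for $j=1,\dots,d$. Therefore the support of $S$ is a finite set $\{z^{(1)},\dots,z^{(s)}\}$. So $S=\sum S_j$, where $S_j\ne0$ is a combination of derivatives of $\delta_{z^{(j)}}$ of order at most $m$, and $F=S/\omega$ has the same form.

We count the points by interpolation, as in \cite{AR}. Choose holomorphic polynomials $p_j,q_j$ with $\langle S_j,p_j\bar q_j\rangle\ne0$. By Hermite interpolation we can keep their $m$-jets at $z^{(j)}$ and make their $m$-jets vanish at the other points of the support. The matrix $(\tb_F(p_j,q_l))_{j,l=1}^s$ is then diagonal and invertible, so $s\le N$. If $F$ is a measure, each point mass contributes a form of rank one, so also $N\le s$. Finally, a locally integrable function with finite support is zero.
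\end{proof}

\begin{corollary}\label{corQ}
Let $Q$ be regular and satisfy \eqref{1.int}.
\begin{enumerate}
\item[(a)] The conclusion of Theorem \ref{main} holds whenever $\tb_F$ has rank $N$ and $\omega F$ has a majorant $\sigma$ with $\int e^{Q(|z|)}d\sigma<\infty$.
\item[(b)] If a measurable function $F$ satisfies \eqref{1.Q} and $\tb_F$ has finite rank, then $F=0$ almost everywhere.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Lemma \ref{lemQ}. In (b), the function $e^{Q(|z|)/2}\omega|F|$ is integrable, and we apply (a) with $Q/2$ in place of $Q$.
\end{proof}

\begin{remark}
The case $Q(r)=r$ of (b) contains \cite[Theorem 3.1]{BR}. It also answers, for the matrix $\PF$, the question at the end of Section 2 of \cite{BR}. The distributions $\omega F$ in \cite{RS2} are continuous functionals on the space of $C^l$ functions whose derivatives up to order $l$ are $o(e^{q|z|^2})$, for some $l$ and some $q>0$. By the Hahn--Banach and Riesz theorems, they satisfy the hypothesis of (a) with $Q(r)=qr^2$.
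\end{remark}

\begin{remark}
Other uniqueness classes allow faster growth when the support is restricted. Let $\Gamma\subset\C^d$ be a closed convex cone containing no real line, for example a sector of opening less than $\pi$ in $\C$. Consider the measures $\mu$ on $\Gamma$ with $\int e^{\varepsilon|x|^{1/2}}d|\mu|<\infty$ for some $\varepsilon>0$. They form a linear space closed under convolution and multiplication by polynomials.

This space is a uniqueness class. Indeed, in suitable real linear coordinates $\Gamma\subset[0,\infty)^n$. Then $\mu$ is the image under $y\mapsto(y_1^2,\dots,y_n^2)$ of a measure $\mu'$ that is even in each variable and has a finite exponential moment. If all moments of $\mu$ vanish, then so do those of $\mu'$, and $\mu'=0$.

Hence, for functions supported in $\Gamma$, the finite rank theorem holds under the condition $|F(z)|\le Ce^{|z|^2-\varepsilon|z|^{1/2}}$.
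\end{remark}

\begin{remark}
The exponent $m$ in \eqref{3.growth} must be independent of $\alpha$ and $\beta$, and this is where the finite order in \eqref{2.rep} is used. For $\Phi(\zeta)=\exp(\zeta^2-\bar\zeta^2)$ on $\C$, every derivative has polynomial growth and $J$ has rank one, but the functions $\partial^k\Phi$ are linearly independent.
\end{remark}

\section{Sharpness of the growth condition}

A bounded symbol can be recovered from its operator by Fourier inversion of the kernel on the antidiagonal; see \cite{LLZ} for a criterion based on this. The form on polynomials depends only on the germ of that function at the origin. So we are free to multiply it by a cutoff function before inverting. No regularity of $Q$ is needed for this construction.

\begin{theorem}\label{sharp}
Let $Q:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\int_1^\infty Q(r)r^{-2}dr<\infty$. For every bounded operator $A$ on $\Bc$ there is a nonzero real-analytic function $F$ such that \eqref{1.Q} holds, $\omega F$ is a Schwartz function, and
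\[
\tb_F(p,q)=(Ap,q)\quad\text{for all holomorphic polynomials }p,q.
\]
\end{theorem}

\begin{proof}
Adding $\sqrt r$ to $Q$, we may assume that $Q(r)\ge\sqrt r$. For $k\ge1$ put $\rho_k=\inf\{r\ge1:Q(r)\ge k\}$. This sequence is nondecreasing, and
\[
B:=\sum_{k\ge1}\frac1{\rho_k}=\int_1^\infty\#\{k:\rho_k<r\}\frac{dr}{r^2}\le\int_1^\infty\frac{Q(r)}{r^2}\,dr<\infty.
\]
In particular, $k\le B\rho_k$.

We use the usual cutoff built from an infinite convolution, cf.\ \cite[Theorem 1.3.5]{Hor}. Let $\Lambda=2e\sqrt n$, where $n=2d$. Let $\chi_1$ be the convolution of the indicator function of $[-1-\Lambda B,1+\Lambda B]$ with the uniform probability densities on all the intervals $[-\Lambda/\rho_k,\Lambda/\rho_k]$, $k\ge1$. Then $\chi_1$ has compact support, $0\le\chi_1\le1$, and $\chi_1=1$ on $[-1,1]$. The derivative of the $k$-th density is a measure of total variation $\rho_k/\Lambda$. Therefore $\chi_1$ is smooth, and
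\begin{equation}\label{4.chi}
|\chi_1^{(l)}|\le\rho_1\cdots\rho_l\,\Lambda^{-l}\le(\rho_k/\Lambda)^l,\qquad 0\le l\le k.
\end{equation}
Put $\chi(\xi)=\chi_1(\xi_1)\cdots\chi_1(\xi_n)$.

With $\xi$ and $\zeta$ related by \eqref{3.var}, define
\[
K(\xi)=\sum_{\alpha,\beta}i^{|\alpha|+|\beta|}(Az^\alpha,z^\beta)\frac{\zeta^\alpha\bar\zeta^\beta}{\alpha!\,\beta!}.
\]
Since $|(Az^\alpha,z^\beta)|\le\|A\|(\alpha!\beta!)^{1/2}$, the function $K$ extends to an entire function of $\xi\in\C^n$. Cauchy's estimates on discs of radius $\Lambda B$ give, on $\supp\chi$,
\[
|\partial_{\xi_j}^lK|\le C\,l!\,(\Lambda B)^{-l}\le C(\rho_k/\Lambda)^l,\qquad0\le l\le k.
\]
Here and below $C$ does not depend on $k$ or $l$. Together with \eqref{4.chi}, this yields $|\partial_{\xi_j}^k(\chi K)|\le C(2\rho_k/\Lambda)^k$.

Let $S$ be the real-analytic Schwartz function with $\widehat S=\chi K$. Given $x\ne0$, choose $j$ with $|x_j|\ge|x|/\sqrt n$, and integrate by parts $k$ times with respect to $\xi_j$ in the inversion formula. We get
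\[
|S(x)|\le C\Bigl(\frac{2\sqrt n\,\rho_k}{\Lambda|x|}\Bigr)^k=C\Bigl(\frac{\rho_k}{e|x|}\Bigr)^k .
\]
For $|x|\ge1$ take $k=\lfloor Q(|x|)\rfloor\ge1$. Then $\rho_k\le|x|$, so $|S(x)|\le Ce^{1-Q(|x|)}$. Thus $F=S/\omega$ satisfies \eqref{1.Q}.

Since $\widehat S=K$ near the origin, \eqref{3.mom} gives $\tb_F(z^\alpha,z^\beta)=(Az^\alpha,z^\beta)$. If $A\ne0$, then $F\ne0$. If $A=0$, we repeat the estimate with $K=1$ and with $\chi$ translated so that its support does not contain the origin.
\end{proof}

The same threshold governs bounded symbols on spaces with other weights. Let $\Bc_Q$ be the space of entire functions on $\C^d$ that are square integrable with the weight $e^{-Q(|z|)}$.

\begin{corollary}
For a regular $Q$, the following are equivalent.
\begin{enumerate}
\item[(i)] Condition \eqref{1.int} holds.
\item[(ii)] The only function $F$ satisfying \eqref{1.Q} for which $\tb_F$ has finite rank is $F=0$.
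\item[(iii)] The only bounded function whose Toeplitz operator on $\Bc_Q$ has finite rank is $0$.
\end{enumerate}
If \textup{(i)} fails, then every rank $N\ge0$ is attained by a nonzero symbol, both in \textup{(ii)} and in \textup{(iii)}.
\end{corollary}

\begin{proof}
On polynomials, the Toeplitz form of a bounded function $G$ in $\Bc_Q$ coincides with $\tb_F$, where $\omega F=Ge^{-Q(|z|)}$. So (i) implies (ii) and (iii), by Corollary \ref{corQ}.

If (i) fails, apply Theorem \ref{sharp} to the orthogonal projection $A$ onto the span of $N$ monomials. The matrix $\PF$ is then diagonal, with exactly $N$ nonzero entries. The monomials form an orthogonal basis of $\Bc_Q$. Hence the bounded function $G=\omega Fe^{Q(|z|)}\neq0$ gives an operator of rank $N$ on $\Bc_Q$.
\end{proof}

\begin{remark}
No weaker bound on the moments can replace \eqref{2.Carl}. Let $(M_k)$ be logarithmically convex, with $M_0=1$ and $\sum M_k^{-1/k}<\infty$, and put $T(r)=\sup_kr^k/M_k$. Then $\int_1^\infty r^{-2}\log T(r)\,dr<\infty$, by \cite[Theorem 19.11]{Rud}. Apply Theorem \ref{sharp} with
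\[
Q(r)=2\log T(1+r)+(2d+1)\log(1+r).
\]
We obtain nonzero functions $F$, with $\tb_F$ of any prescribed finite rank, such that $\int(1+|x|)^{2k}\omega|F|\,dx\le CM_k^2$ for all $k$.
\end{remark}

\section{Spaces of harmonic functions}

In odd dimensions, the method of \cite{AR} recovers a measure from its projections onto lines. An example in that paper shows the obstacle for distributions: all these projections can have finite support although the distribution does not. We use projections onto planes containing a fixed direction.

\begin{theorem}\label{harm}
Let $n\ge2$, and let $S\in\Rc(\R^n)$ satisfy Carleman's condition. If the form $\langle S,u\bar v\rangle$ has finite rank $N$ on harmonic polynomials, then the support of $S$ has at most $N$ points.
\end{theorem}

\begin{proof}
Let $\sigma$ be a majorant of $S$ satisfying \eqref{2.Carl}. For orthonormal $\theta,\eta\in\R^n$ put $w(x)=x\cdot\theta+i\,x\cdot\eta$. Define $w_*S\in\Rc(\C)$ by $\langle w_*S,\varphi\rangle=\langle S,\varphi\circ w\rangle$. It has a majorant $Cw_*\sigma$, and it satisfies Carleman's condition because $|w(x)|\le|x|$. The powers $w^k$ are harmonic polynomials, so the matrix $\PF$ of $w_*S$ has rank at most $N$. By Theorem \ref{main}, the support of $w_*S$ has at most $N$ points, for every choice of $\theta$ and $\eta$.

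Suppose that $\supp S$ contains distinct points $x^{(0)},\dots,x^{(N)}$. Choose a unit vector $\theta$ such that the numbers $x^{(j)}\cdot\theta$ are distinct. Take functions $\varphi_j\in C_0^\infty(\R)$ with disjoint supports such that $\varphi_j=1$ near $x^{(j)}\cdot\theta$. The distributions $S_j=\varphi_j(x\cdot\theta)S$ are nonzero and have a majorant $C\sigma$. By Lemma \ref{lemDC}, there is a point $\xi$ with $\widehat S_j(\xi)\ne0$ for all $j$.

Write $\xi=a\theta+b\eta$ with a unit vector $\eta\perp\theta$. For the corresponding map $w$,
\[
\bigl\langle w_*S,\ \varphi_j(\re z)\,e^{i(a\re z+b\im z)}\bigr\rangle=\widehat S_j(\xi)\ne0,\qquad j=0,\dots,N.
\]
So the support of $w_*S$ meets each of the $N+1$ disjoint sets $\{z:\re z\in\supp\varphi_j\}$. This is a contradiction.
\end{proof}

Every compactly supported distribution satisfies Carleman's condition, and the harmonic Bergman space of a bounded domain contains the harmonic polynomials. This gives the case left open in \cite{AR}.

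\begin{corollary}
Let $\Omega\subset\R^n$ be a bounded domain, $n\ge2$, and let $F$ be a distribution with compact support in $\Omega$. If the Toeplitz operator with symbol $F$ on the harmonic Bergman space of $\Omega$ has finite rank $N$, then the support of $F$ has at most $N$ points.
\end{corollary}

\begin{remark}
For $n\ge3$, Theorem \ref{harm} and its corollary remain true for the Helmholtz equation $\Delta u+u=0$. Here harmonic polynomials are replaced by the solutions of the form $P(x)e^{ix\cdot\vartheta}$, with $P$ a polynomial and $\vartheta$ a real unit vector. In the proof we use $u_k=w^ke^{ix\cdot\vartheta}$, with $\vartheta$ orthogonal to $\theta$ and $\eta$. These functions solve the equation, and $u_k\bar u_l=w^k\bar w^l$. Earlier results for this equation can be found in \cite{RozS}.
\end{remark}

\end{document}
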